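\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\tod}{\overset{d}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Drift estimation for discretely sampled SPDEs:\\ a short proof and the sharp growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of consistency and asymptotic normality for the spectral maximum likelihood estimator (MLE) of the drift in a fractional stochastic heat equation, and for its time discretization. These estimators were studied by Cialenco, Delgado-Vences and Kim. One variance inequality, valid for both continuous and discrete sampling, reduces all the limit theorems to two elementary facts about continuous martingales. In continuous time we recover their theorem, with almost sure convergence uniform in the time horizon. In discrete time the growth conditions in their April 2019 preprint miss a factor of $N$, the number of observed modes, and the theorems are false as stated. We prove the same conclusions under corrected conditions, and show that these are necessary and sufficient for zero initial data.

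\medskip\noindent
\textsc{Keywords:} fractional stochastic heat equation, spectral approach, drift estimation, discrete sampling, discretization bias.

\noindent\textsc{MSC2020:} 60H15, 62F12, 62M05.
\end{abstract}

\section{Introduction}

A stochastic partial differential equation (SPDE) can serve as a model only after its coefficients have been estimated from data. In the spectral approach to this problem, developed in \cite{HR95} and surveyed in \cite{Lot09,Cia18}, the data are the first $N$ Fourier modes of one path of the solution on a time interval $[0,T]$. Likelihood methods for discrete data go back to \cite{PR97,Mar03}, and estimators based on a space-time grid are analyzed in \cite{BT20,HT21}.

For the fractional heat equation with operator $(-\Delta)^\beta$ in dimension $d$, Cialenco, Delgado-Vences and Kim \cite{CDK19} state three theorems.\footnote{All references to \cite{CDK19} are to the arXiv text of April 2019.} Their Theorem~3.1 gives strong consistency and asymptotic normality of the MLE as $N,T\to\infty$. The proof uses a strong law of large numbers, and then either Lindeberg's theorem or Malliavin calculus. Their Theorems~4.4 and~4.5 assert consistency and asymptotic normality when the modes are sampled on a grid of $M$ time steps. These are deduced from the continuous case through three mean-square estimates of discretization errors. The closest later work is by Douissi and Alshahrani \cite{DA25}, who use Wiener chaos, cumulant estimates and the optimal fourth moment theorem. They obtain consistency and asymptotic normality of the discretized MLE under the respective conditions
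\begin{equation}\label{eq:conditions}
\frac{TN^{2\beta/d}}{M}\to0
\qquad\text{and}\qquad
\frac{T^3N^{6\beta/d+1}}{M^2}\to0,
\end{equation}
which are more restrictive than those of \cite{CDK19}. They also obtain Wasserstein rates, which we do not pursue.

\smallskip\noindent
\textbf{The purpose of this note} is to settle all three statements with a single estimate. After a rescaling, let $Q_k$ be the contribution of the $k$-th mode to the denominator of the estimator, $a_k$ the mean-reversion rate of that mode, and $\tau$ the time step, with $\tau=0$ for continuous sampling. The estimate is
\[
\Var Q_k\le(4+2a_k\tau)\,\E Q_k .
\]
It is stated in Section~\ref{sec:setup}, together with the model, and leads to the following results for every $\beta>0$.
\begin{itemize}
\item[$\rhd$] Section~\ref{sec:cont} proves \cite[Theorem~3.1]{CDK19}, with almost sure convergence uniform in $T$. The proofs in \cite{CDK19} take the initial condition to be zero. We allow any initial condition, and determine exactly when the normalization used there remains correct.
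\item[$\rhd$] Section~\ref{sec:disc} treats the discretized MLE directly, without comparing any sum with an integral. \emph{Theorems~4.4 and~4.5 of \cite{CDK19} are false under the growth conditions stated there}; see Remark~\ref{rem:false}. We prove their conclusions under \eqref{eq:conditions}, and show that for zero initial data these conditions are necessary. We also show that, once a deterministic bias is subtracted, asymptotic normality does hold under either condition of their Theorem~4.5.
\end{itemize}
The auxiliary lemmas are proved in full in the Appendix.

The tools are standard. Combining Gaussian variance bounds with the martingale central limit theorem is a familiar method in statistics for SPDEs; see \cite{PS20,AR21}. The exact autoregressive form of a sampled Ornstein--Uhlenbeck process is classical (for SPDEs see \cite{Mar03,BT20}), and so is the bias of Euler-type estimators \cite{FZ89}. The sufficiency of \eqref{eq:conditions} is due to \cite{DA25}. Our contribution is the short common proof and, to our knowledge, the necessity statements and the recentered limit theorem.

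\smallskip\noindent
\textbf{Open problems.} The bias found below depends on the unknown parameter and on the initial condition. It is natural to ask for a data-driven correction that is asymptotically normal under the first condition in \eqref{eq:conditions} alone. Another question is whether the same thresholds govern semilinear equations, whose modes are neither Gaussian nor independent.

\section{Setup and auxiliary results}\label{sec:setup}

Let $G\subset\bR^d$ be a smooth bounded domain. Let $\{h_k\}_{k\ge1}$ be an orthonormal basis of $L^2(G)$ of Dirichlet eigenfunctions, $-\Delta h_k=\lambda_k^2h_k$, with $0<\lambda_1\le\lambda_2\le\cdots$. By Weyl's law \cite{Shu01}, $\lambda_k^2k^{-2/d}\to\varpi$ for some $\varpi>0$. Given independent standard Brownian motions $w_k$, consider
\[
\mathrm{d}U+\theta_0(-\Delta)^\beta U\dif t=\sigma\sum_{k\ge1}\lambda_k^{-\gamma}h_k\dif w_k,\qquad U(0)=U_0,
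\]
where $\theta_0,\beta,\sigma>0$, $\gamma>d/2$, and $U_0\in L^2(G)$ is deterministic. Put $u_k=(U,h_k)$ and $t_i=iT/M$. The MLE of $\theta_0$ and its discretization are
\begin{align*}
\widehat\theta_{N,T}&=-\frac{\sum_{k=1}^N\lambda_k^{2\beta+2\gamma}\int_0^Tu_k\dif u_k}{\sum_{k=1}^N\lambda_k^{4\beta+2\gamma}\int_0^Tu_k^2\dif t},\\
\widetilde\theta_{N,M,T}&=-\frac{\sum_{k=1}^N\lambda_k^{2\beta+2\gamma}\sum_{i=1}^Mu_k(t_{i-1})[u_k(t_i)-u_k(t_{i-1})]}{\sum_{k=1}^N\lambda_k^{4\beta+2\gamma}\sum_{i=1}^Mu_k^2(t_{i-1})\,T/M}.
\end{align*}

Fix $T_0>0$. \emph{Limits are taken along arbitrary sequences with $N\to\infty$, $T\ge T_0$ and $M\ge2$.} Thus each of $T$ and $M$ may stay fixed or tend to infinity. We write $A\simeq B$ if $A/B\to1$, and $A\asymp B$ if $A/B$ is eventually bounded away from $0$ and $\infty$. The letter $c$ denotes positive constants independent of $N,M,T$.

Set $a_k=\theta_0\lambda_k^{2\beta}$, $x_k=\sigma^{-1}\lambda_k^\gamma u_k$ and $\xi_k=x_k(0)$. The $x_k$ are independent Ornstein--Uhlenbeck processes,
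\begin{equation}\label{eq:OU}
\mathrm{d}x_k=-a_kx_k\dif t+\mathrm{d}w_k .
\end{equation}
Weyl's law gives $a_N\asymp N^{2\beta/d}$ and
\begin{equation}\label{eq:r}
\frac T2\sum_{k=1}^Na_k\simeq\theta_0^2r^2,\qquad\text{where}\quad
r:=\Upsilon\sqrt T\,N^{\frac\beta d+\frac12},\quad
\Upsilon:=\Big(\frac{\varpi^\beta}{(4\beta/d+2)\theta_0}\Big)^{1/2}.
\end{equation}

For continuous sampling, let $\tau=0$ and let $\mu$ be Lebesgue measure on $[0,T]$. For discrete sampling, let $\tau=T/M$ and $\mu=\tau\sum_{i=0}^{M-1}\delta_{t_i}$. In both cases define
\[
Q_k=a_k^2\int x_k^2\dif\mu,\qquad I=\sum_{k=1}^NQ_k,\qquad J=\E I .
\]
Note that $I>0$ almost surely. For $\tau=0$, the Fisher information is $J/\theta_0^2$.

\begin{lemma}\label{lem:Q}
For both sampling schemes and every $k$,
\begin{gather}
\tfrac12a_k(T-\tau)-\tfrac14\ \le\ \E Q_k\ \le\ \tfrac12a_kT+\big(\tfrac12+a_k\tau\big)a_k\xi_k^2,\label{eq:mean}\\
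\Var Q_k\le(4+2a_k\tau)\,\E Q_k.\label{eq:var}
\end{gather}
\end{lemma}

Since $\tau\le T/2$ and the $Q_k$ are independent, summing over $k$ gives, for large $N$,
\begin{equation}\label{eq:LLN}
J\ge cTNa_N,\qquad \E\Big(\frac IJ-1\Big)^2\le\frac{4+2a_N\tau}{J}=O\Big(\frac1N\Big).
\end{equation}
To replace $J$ by an explicit rate we use the condition
\begin{equation}\label{eq:H}
\sum_{k=1}^Na_k\xi_k^2=o(r^2).\tag{H}
\end{equation}
It holds for $U_0=0$, and more generally whenever $\xi_k\to0$. By \eqref{eq:r} and \eqref{eq:mean},
\begin{equation}\label{eq:J}
J\simeq\theta_0^2r^2\qquad\text{if \eqref{eq:H} holds and }a_N\tau\to0 .
\end{equation}

The second lemma is classical; see \cite{dlP99} for inequalities of the type (a), and \cite{RY99} for the exponential martingales behind both parts.

\begin{lemma}\label{lem:mart}
Let $Z$ and $Z^n$, $n\ge1$, be continuous local martingales starting at zero.
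\begin{itemize}
\item[(a)] For all $\varepsilon,v>0$,
\[
\bP\big(\text{for some }t,\ \langle Z\rangle_t\ge v\text{ and }|Z_t|\ge\varepsilon\langle Z\rangle_t\big)\le2e^{-\varepsilon^2v/2}.
\]
\item[(b)] If $T_n$ are deterministic and $\langle Z^n\rangle_{T_n}\to1$ in probability, then $Z^n_{T_n}\tod\cN(0,1)$.
\end{itemize}
\end{lemma}

\section{Joint asymptotics in time and in the number of modes}\label{sec:cont}

In this section $\tau=0$.

\begin{theorem}\label{th:cont}
For every $U_0$,
\begin{equation}\label{eq:strong}
\lim_{N\to\infty}\ \sup_{T\ge T_0}\big|\widehat\theta_{N,T}-\theta_0\big|=0\quad\text{with probability one},
\end{equation}
and $\sqrt J\,(1-\widehat\theta_{N,T}/\theta_0)\tod\cN(0,1)$. Under \eqref{eq:H}, and in particular for $U_0=0$,
\begin{equation}\label{eq:CLT}
\sqrt T\,N^{\frac\beta d+\frac12}\big(\widehat\theta_{N,T}-\theta_0\big)\tod\cN\Big(0,\frac{(4\beta/d+2)\theta_0}{\varpi^\beta}\Big).
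\end{equation}
\end{theorem}

\begin{proof}
Let $Y_t=\sum_{k=1}^Na_k\int_0^tx_k\dif w_k$. Then $\langle Y\rangle_T=I$, and by \eqref{eq:OU},
\[
1-\widehat\theta_{N,T}/\theta_0=Y_T/\langle Y\rangle_T .
\]
Let $J_0$ be the value of $J$ at $T=T_0$. By \eqref{eq:LLN} and Chebyshev's inequality, $\bP(\langle Y\rangle_{T_0}<J_0/2)\le16/J_0$. Since $\langle Y\rangle$ is nondecreasing, Lemma~\ref{lem:mart}(a) with $v=J_0/2$ gives
\[
\bP\Big(\sup_{T\ge T_0}\frac{|Y_T|}{\langle Y\rangle_T}>\varepsilon\Big)\le\frac{16}{J_0}+2e^{-\varepsilon^2J_0/4}.
\]
This is summable in $N$, because $J_0\ge cN^{1+2\beta/d}$. The Borel--Cantelli lemma proves \eqref{eq:strong}.

By \eqref{eq:LLN}, $\langle Y\rangle_T/J\to1$ in probability. Hence $Y_T/\sqrt J\tod\cN(0,1)$ by Lemma~\ref{lem:mart}(b), and $\sqrt J\,Y_T/\langle Y\rangle_T$ has the same limit by Slutsky's theorem. Together with \eqref{eq:J}, this gives \eqref{eq:CLT}.
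\end{proof}

\begin{remark}
Condition \eqref{eq:H} is also necessary for \eqref{eq:CLT}. Indeed, by the theorem, \eqref{eq:CLT} is equivalent to $J\simeq\theta_0^2r^2$, while formula \eqref{eq:exactmean} below gives
\[
J=(1+o(1))\,\theta_0^2r^2+\frac12\sum_{k=1}^Na_k\xi_k^2\big(1-e^{-2a_kT}\big).
\]
The condition fails, for example, if $(U_0,h_k)=1/k$, $\gamma=2d$ and $T=N$.
\end{remark}

\section{Asymptotic behavior of the discretized MLE}\label{sec:disc}

Now $\tau=T/M$, so that $a_N\tau\asymp TN^{2\beta/d}/M$. We abbreviate $\widetilde\theta=\widetilde\theta_{N,M,T}$ and define
\[
g(z)=1-\frac{1-e^{-z}}{z}=\int_0^1(1-e^{-zs})\dif s,\qquad
b=\frac1J\sum_{k=1}^Ng(a_k\tau)\,\E Q_k .
\]
The function $g$ is increasing and concave on $[0,\infty)$, and $0\le g(z)\le\min(1,z/2)$. In particular,
\begin{equation}\label{eq:b}
0\le b\le g(a_N\tau)\le\min(1,a_N\tau/2).
\end{equation}
Solving \eqref{eq:OU} over one time step gives
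\[
x_k(t_i)-x_k(t_{i-1})=-a_k\tau\big(1-g(a_k\tau)\big)x_k(t_{i-1})+\int_{t_{i-1}}^{t_i}e^{-a_k(t_i-s)}\dif w_k(s).
\]
Substituting this into $\widetilde\theta/\theta_0=-I^{-1}\sum_{k,i}a_kx_k(t_{i-1})[x_k(t_i)-x_k(t_{i-1})]$, we obtain the exact identity
\begin{equation}\label{eq:identity}
1-\frac{\widetilde\theta}{\theta_0}=b+\frac{Y_T+R}{I},
\end{equation}
where now
\[
Y_t=\sum_{k=1}^N\sum_{i=1}^Ma_kx_k(t_{i-1})\int_{t\wedge t_{i-1}}^{t\wedge t_i}e^{-a_k(t_i-s)}\dif w_k(s),\qquad
R=\sum_{k=1}^N\big(g(a_k\tau)-b\big)Q_k .
\]
The process $Y$ is a continuous square-integrable martingale with $\langle Y\rangle_T=\sum_{k=1}^N(1-g(2a_k\tau))Q_k$. Therefore
\begin{equation}\label{eq:Y}
(1-a_N\tau)\,I\le\langle Y\rangle_T\le I .
\end{equation}
The sum $R$ has mean zero by the definition of $b$. Its terms are independent, and its coefficients are at most $g(a_N\tau)$ in absolute value. Hence \eqref{eq:var} gives
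\begin{equation}\label{eq:R}
\E R^2\le g(a_N\tau)^2\,(4+2a_N\tau)\,J .
\end{equation}

The following converse to \eqref{eq:b} is needed only for the necessity statements.

\begin{lemma}\label{lem:bias}
If $U_0=0$, then $b\asymp\min(1,a_N\tau)$.
\end{lemma}

We begin with consistency.

\begin{theorem}\label{th:cons}
For every $U_0$, we have $\widetilde\theta-\theta_0(1-b)\to0$ in probability. Consequently, $\widetilde\theta\to\theta_0$ in probability if
\begin{equation}\label{eq:C1}
\frac{TN^{2\beta/d}}{M}\to0 .
\end{equation}
For $U_0=0$, this condition is also necessary.
\end{theorem}

\begin{proof}
By \eqref{eq:Y} and \eqref{eq:R}, $\E Y_T^2\le J$ and $\E R^2\le(4+2a_N\tau)J$. Thus, by \eqref{eq:LLN}, $(Y_T+R)/J\to0$ and $I/J\to1$ in $L^2$. The first claim follows from \eqref{eq:identity}. So consistency is equivalent to $b\to0$, and it remains to apply \eqref{eq:b} and Lemma~\ref{lem:bias}.
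\end{proof}

We turn to asymptotic normality. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{th:norm}
Under \eqref{eq:C1}, for every $U_0$,
\begin{equation}\label{eq:centered}
\sqrt J\,\big(1-b-\widetilde\theta/\theta_0\big)\tod\cN(0,1).
\end{equation}
If \eqref{eq:H} holds and
\begin{equation}\label{eq:C2}
\frac{T^3N^{6\beta/d+1}}{M^2}\to0,
\end{equation}
then
\begin{equation}\label{eq:uncentered}
\sup_{x\in\bR}\Big|\bP\Big(\Upsilon\sqrt T\,N^{\frac\beta d+\frac12}\big(\theta_0-\widetilde\theta\,\big)\le x\Big)-\Phi(x)\Big|\to0 .
\end{equation}
For $U_0=0$, condition \eqref{eq:C2} is also necessary for \eqref{eq:uncentered}.
\end{theorem}

\begin{proof}
Assume \eqref{eq:C1}, that is, $a_N\tau\to0$. By \eqref{eq:LLN} and \eqref{eq:Y}, both $I/J$ and $\langle Y\rangle_T/J$ tend to $1$ in probability. So $Y_T/\sqrt J\tod\cN(0,1)$ by Lemma~\ref{lem:mart}(b), while $R/\sqrt J\to0$ in $L^2$ by \eqref{eq:R}. Now \eqref{eq:identity} and Slutsky's theorem give \eqref{eq:centered}. Under \eqref{eq:H}, by \eqref{eq:J}, this becomes
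\begin{equation}\label{eq:shift}
r\big(\theta_0-\widetilde\theta\,\big)-\theta_0rb\tod\cN(0,1).
\end{equation}
Condition \eqref{eq:C2} says exactly that $ra_N\tau\to0$. It implies \eqref{eq:C1}, since $r\to\infty$, and it implies $rb\to0$ by \eqref{eq:b}. Hence $r(\theta_0-\widetilde\theta)\tod\cN(0,1)$. This is equivalent to \eqref{eq:uncentered} because $\Phi$ is continuous.

Conversely, let $U_0=0$ and assume \eqref{eq:uncentered}. Then $\widetilde\theta$ is consistent, so \eqref{eq:C1} holds by Theorem~\ref{th:cons}, and therefore so does \eqref{eq:shift}. The variables in \eqref{eq:uncentered} and \eqref{eq:shift} have the same limit law and differ by the deterministic quantity $\theta_0rb$, which must then tend to zero. By Lemma~\ref{lem:bias}, $ra_N\tau\to0$.
\end{proof}

\begin{remark}[Counterexamples]\label{rem:false}
Take $U_0=0$, and let $T$ be fixed or tend to infinity.
\begin{itemize}
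\item[(i)] Theorem~4.4 of \cite{CDK19} asserts consistency when $T^2N^{4\beta/d-1}/M^2\to0$. The choice $M=\lceil TN^{2\beta/d}\rceil$ satisfies this condition and violates \eqref{eq:C1}, so $\widetilde\theta$ is not consistent.
\item[(ii)] The same theorem asserts consistency for fixed $M$ and $T$ when $4\beta<d$. For fixed $M$ and $T$, however, $g(a_k\tau)\to1$ as $k\to\infty$, and $J\to\infty$. Hence $b\to1$, and $\widetilde\theta\to0$ in probability.
\item[(iii)] Theorem~4.5 of \cite{CDK19} asserts \eqref{eq:uncentered} under \eqref{eq:C1}, or under the stronger condition $T^3N^{6\beta/d}/M^2\to0$. The choice $M=\lceil T^{3/2}N^{3\beta/d+1/4}\rceil$ satisfies both. But then $rb\asymp N^{1/4}$, and \eqref{eq:shift} shows that $r(\theta_0-\widetilde\theta)\to+\infty$ in probability.
\end{itemize}
The discrepancy comes from \cite[Lemma~4.2]{CDK19}, which claims that $\E V^2=O(T^4N^{8\beta/d+1}/M^2)$ for
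\[
V=\sum_{k=1}^N\lambda_k^{4\beta+2\gamma}\sum_{i=1}^Mu_k(t_{i-1})\int_{t_{i-1}}^{t_i}\big(u_k(t)-u_k(t_{i-1})\big)\dif t .
\]
The contributions of different modes are independent but not centered, so their second moments cannot simply be added. In fact $\E V=-\sigma^2\theta_0^{-2}bJ$, and under \eqref{eq:C1} this gives $(\E V)^2\asymp T^4N^{8\beta/d+2}/M^2$.
\end{remark}

\appendix
\section{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:Q}]
We drop the index $k$. The process $x$ is Gaussian, with mean $m(t)=\xi e^{-at}$ and covariance
\[
K(s,t)=\frac{e^{-a|t-s|}-e^{-a(t+s)}}{2a},\qquad 0\le K(s,t)\le\frac{e^{-a|t-s|}}{2a}.
\]
For $p,\tau>0$ we have $\tau\sum_{j\ge1}e^{-pj\tau}\le\int_0^\infty e^{-pt}\dif t=1/p$. Thus, for both sampling schemes and every $s$ in the support of $\mu$,
\[
L:=\int e^{-2at}\mu(\mathrm{d}t)\le\tau+\frac1{2a},\qquad
\int K(s,t)\,\mu(\mathrm{d}t)\le\frac1{2a}\Big(\tau+\frac2a\Big).
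\]
The first bound proves \eqref{eq:mean}, because
\begin{equation}\label{eq:exactmean}
\E Q=\tfrac12a(T-L)+a^2\xi^2L .
\end{equation}
Next, $K(s,t)\le K(s,s)+K(t,t)$ and $2m(s)m(t)\le m(s)^2+m(t)^2$. So the Gaussian fourth moment formula gives
\[
\Cov\big(x^2(s),x^2(t)\big)=2K(s,t)\big[K(s,t)+2m(s)m(t)\big]\le2K(s,t)\big[\E x^2(s)+\E x^2(t)\big].
\]
Integrating in $s$ and $t$ and using symmetry, we get
\[
\Var Q\le4a^4\int\E x^2(s)\int K(s,t)\,\mu(\mathrm{d}t)\,\mu(\mathrm{d}s)\le(4+2a\tau)\,\E Q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mart}]
(a) The two processes $\exp(\pm\varepsilon Z-\varepsilon^2\langle Z\rangle/2)$ are nonnegative supermartingales starting at $1$. On the event in question, one of them reaches the level $e^{\varepsilon^2v/2}$. By the maximal inequality, each does so with probability at most $e^{-\varepsilon^2v/2}$.

(b) Let $S_n=T_n\wedge\inf\{t:\langle Z^n\rangle_t\ge2\}$. Then $\bP(S_n<T_n)\to0$, and $\langle Z^n\rangle_{S_n}=\min(2,\langle Z^n\rangle_{T_n})\to1$ in probability. For $y\in\bR$, the process $\exp(\mathrm{i}yZ^n+y^2\langle Z^n\rangle/2)$ stopped at $S_n$ is a bounded martingale with mean $1$. By bounded convergence,
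\[
\big|e^{y^2/2}\,\E e^{\mathrm{i}yZ^n_{S_n}}-1\big|\le\E\big|e^{y^2/2}-e^{y^2\langle Z^n\rangle_{S_n}/2}\big|\to0 .
\]
Hence $Z^n_{S_n}$, and with it $Z^n_{T_n}$, converges in law to $\cN(0,1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
The upper bound is \eqref{eq:b}. For the lower bound, $g(z)\ge g(1)\min(1,z)$ by concavity and monotonicity. For large $N$ and $N/2\le k\le N$, Weyl's law gives $a_k\ge ca_N$, and then \eqref{eq:mean} gives $\E Q_k\ge cTa_N$. Since $U_0=0$, \eqref{eq:mean} also gives $J\le TNa_N/2$. Keeping only these indices $k$ in the definition of $b$ yields $b\ge c\min(1,a_N\tau)$.
\end{proof}

\end{document}
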